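\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}

\title{A short proof of the convergence of\\ the lattice dynamical $\Phi^4_3$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Matetski showed that the renormalised dynamical $\Phi^4_3$ model on a dyadic grid converges to the continuum model. We give a short proof of their theorem, for the same initial data and in the same topology. The nonlinearity is written as a telescoping series of explicit cubic polynomials in the coarse-grained solution. One algebraic identity makes this series summable, on the grid and in the continuum alike, and the stochastic estimates follow from Wick's formula and H\"older's inequality.
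\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the finite difference approximation of the equation
\begin{equation}\label{e:Phi}
\partial_t\Phi=\Delta\Phi+(\infty-a)\Phi-\lambda\Phi^3+\xi\;,\qquad \Phi(0)=\Phi_0\;,
\end{equation}
on the torus $\T^3=(\R/\mathbf Z)^3$, where $a\in\R$, $\lambda>0$ and $\xi$ is a space-time white noise. On the grid $\T^3_\eps$ of mesh $\eps=2^{-N}$, with the nearest-neighbour Laplacian $\Delta^\eps$, the approximation reads
\begin{equation}\label{e:lattice}
\partial_t\Phi^\eps=\Delta^\eps\Phi^\eps+(C^{(\eps)}_\lambda-a)\Phi^\eps-\lambda(\Phi^\eps)^3+\xi^\eps\;,\qquad\Phi^\eps(0)=\Phi_0^\eps\;.
\end{equation}
Here $\xi^\eps(t,x)$ is the average of $\xi(t,\cdot)$ over the cube of side $\eps$ centred at $x$.

Equation \eqref{e:Phi} was given a meaning by Hairer \cite{Hai14} as a limit of mollified equations. Let $\varrho_\eps$ be the parabolic rescaling of a function $\varrho\in C_c^\infty(\R^4)$ of integral one. Let $\hat G$ be a compactly supported function on $\R^4$, smooth away from the origin and equal to the heat kernel near it. Denote by $\hat Q_\eps$ the convolution of $\hat G*\varrho_\eps$ with its reflection, and let $\tilde\Phi^\eps$ solve
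\begin{equation}\label{e:moll}
\begin{gathered}
\partial_t\tilde\Phi^\eps=\Delta\tilde\Phi^\eps+(\tilde C^{(\eps)}-a)\tilde\Phi^\eps-\lambda(\tilde\Phi^\eps)^3+\varrho_\eps*\xi\;,\qquad\tilde\Phi^\eps(0)=\Phi_0\;,\\
\tilde C^{(\eps)}=3\lambda\hat Q_\eps(0)-18\lambda^2\int\hat G\,\hat Q_\eps^2\;.
\end{gathered}
\end{equation}
For $\Phi_0\in\CC^\eta$ with $-\frac23<\eta<-\frac12$, the \emph{maximal solution} $(\Phi,T_\star)$ of \eqref{e:Phi} has the following properties \cite[Thm.~1.15, Sec.~9.4, Thm.~10.22]{Hai14}.
\begin{itemize}
\item[(D1)] $\Phi$ is adapted and is continuous in time as a distribution. The norm $\|\Phi(t)\|_{\CC^\eta}$ is locally bounded on $[0,T_\star)$, and it diverges as $t\uparrow T_\star$ if $T_\star<\infty$.
\item[(D2)] Every sequence $\eps\to0$ has a subsequence along which $\tilde\Phi^\eps\to\Phi$ in $\CD'((0,T_\star)\times\T^3)$ almost surely.
\end{itemize}
We use these properties only to identify the object in the statement below. Our argument shows by itself that \eqref{e:lattice} and \eqref{e:moll} have a common limit. The result is \cite[Thm.~1.1]{HM18}, and the distances in it are recalled at the end of this introduction.

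\begin{theorem}\label{t:main}
Let $\eta>-\frac23$. Let $\Phi_0\in\CC^\eta$ and $\Phi_0^\eps\in\R^{\T^3_\eps}$ be random initial data such that $\|\Phi_0;\Phi_0^\eps\|^{(\eps)}_{\CC^\eta}\to0$ almost surely, and let $(\Phi,T_\star)$ be the maximal solution of \eqref{e:Phi}. There are constants
\[
C^{(\eps)}_\lambda=\lambda C_1^{(\eps)}-\lambda^2C_2^{(\eps)}\;,\qquad C_1^{(\eps)}\asymp\eps^{-1}\;,\qquad C_2^{(\eps)}\asymp|\log\eps|\quad(\eps\to0)\;,
\]
with the following property. For every $\alpha<-\frac12$ there are stopping times $T_\eps$ converging to $T_\star$ in probability such that, for every $\bar\eta<\eta\wedge\alpha$ and all small enough $\delta>0$, the solutions of \eqref{e:lattice} satisfy
\[
\lim_{\eps\to0}\|\Phi;\Phi^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,T_\eps}}=0\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
A different choice of the finite part of $\tilde C^{(\eps)}$ amounts to a change of $a$. It is now known that $T_\star=\infty$ \cite{MW17}, but we do not use this.
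\end{remark}

The proof in \cite{HM18} rests on a discrete version of the theory of regularity structures, which was later extended in \cite{EH19}. Zhu and Zhu \cite{ZZ18} independently obtained convergence by paracontrolled calculus \cite{GIP15,CC18}, with additional random operators to handle the aliasing of frequencies. In the continuum, Jagannath and Perkowski \cite{JP23} simplified the solution theory considerably by a multiplicative transform. They still build their coefficients with paraproducts, from stochastic objects whose construction they quote.

Our proof goes as follows. As in \cite{DPD03}, we subtract the solution $X$ of the linear equation. We average the remainder $u$ at scale $2^{-n}$ to get a smooth function $u_n$, and we approximate the nonlinearity by an explicit cubic polynomial $F_n$ in $u_n$. The identity \eqref{e:key} shows that $F_{n+1}-F_n$ is summable as soon as one quantity $r_n$ is small, and the equation returns the smallness of $r_n$. This gives uniform bounds and uniqueness together, and convergence follows by compactness. In the singular equation, distributions are only ever multiplied by smooth functions. We need no paraproducts, wavelets or reconstruction theorem, and no fixed point argument beyond the classical one. The only stochastic objects whose convergence has to be shown are the three Wick powers of $X$.

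The closest earlier work is the renormalisation group approach of Kupiainen \cite{Kup16}. The decomposition of the heat kernel in time is his, and $F_n$ is a localised truncation of his second order effective nonlinearity. The use of an approximate effective force with a remainder, and of resolvent kernels in the stochastic bounds, comes from Duch's flow equation approach \cite{Duc21,Duc25}, which is applied on a lattice in \cite{DGR23}. Those works propagate effective forces with nonlocal kernels. Here the force is local, and its error is summed along the given solution. The quantity $r_n$ is a single-scale version of the paracontrolled remainder of \cite{CC18}. Telescoping over scales is used in a similar way in \cite{OW19,MoW20}, and our notion of solution is in the spirit of \cite{Dav08}; see also \cite{BOS25}. Comparing the grid with a mollified equation goes back to \cite{HM18}. Unlike the framework of that paper, our argument is specific to \eqref{e:Phi}, and it gives no rate of convergence.

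\subsection*{Structure of the article}

Section~\ref{s:scales} introduces the kernels and norms. Section~\ref{s:solutions} contains the deterministic theory, and Section~\ref{s:gauss} the Gaussian estimates. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\subsection*{Notations and conventions}

We write $\Lambda$ for either $\T^3$ or $\T^3_\eps$, equipped with the uniform probability measure, and $\langle\cdot,\cdot\rangle$ for the associated pairing in space or in space-time. On the grid, $\Delta$ means $\Delta^\eps$ and spatial derivatives are forward or backward difference quotients. When we speak of convergence in $\CD'$, a function $g$ on the grid is identified with the measure $\eps^3\sum_xg(x)\delta_x$. For $\bk\in\mathbf N^4$, the space-time derivative $D^\bk$ has order $|\bk|=2k_0+k_1+k_2+k_3$, and $|(t,x)|=|t|^{1/2}+|x|$. A kernel and its convolution operator are denoted by the same letter. Constants implied by $\lesssim$ never depend on $\Lambda$, on $\eps$ or on the scales.

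Let $\mathcal B$ be the set of functions on $\R^3$ supported in the unit ball and with $C^2$ norm at most one. Let $\varphi_x^\nu$ be the periodisation of $\nu^{-3}\varphi((\cdot-x)/\nu)$. As in \cite{HM18}, we set
\begin{align*}
\|\zeta;\zeta^\eps\|^{(\eps)}_{\CC^\alpha}&=\sup_{\varphi\in\mathcal B}\sup_{x\in\T^3_\eps}\sup_{\nu\in[\eps,1]}\nu^{-\alpha}\bigl|\langle\zeta,\varphi_x^\nu\rangle-\langle\zeta^\eps,\varphi^\nu_x\rangle\bigr|\;,\\
\|\zeta;\zeta^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,T}}&=\sup_{0<t\le T}\frac{\|\zeta_t;\zeta_t^\eps\|^{(\eps)}_{\CC^\alpha}}{(t\wedge1)^{\bar\eta/2}}+\sup_{0<s<t\le T}\frac{\|\zeta_t-\zeta_s;\zeta^\eps_t-\zeta^\eps_s\|^{(\eps)}_{\CC^{\alpha-\delta}}}{(s\wedge1)^{\bar\eta/2}\,(|t-s|^{1/2}\vee\eps)^\delta}\;.
\end{align*}
For $\alpha<0$, the norm $\|g\|_{\CC^\alpha}$ is the supremum of $\nu^{-\alpha}|\langle g,\varphi^\nu_x\rangle|$ over $\varphi\in\mathcal B$, $x\in\Lambda$ and $\nu\in(0,1]$, with $\nu\ge\eps$ on the grid. The proof is unchanged if $C^2$ is replaced by $C^r$ for any $r>1$.

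Raising $\alpha$ to $\alpha\vee(-\frac35)$, and then lowering $\eta$ to $\eta\wedge\alpha$, only strengthens the theorem. We can therefore fix $\kappa$ and assume throughout that
\begin{equation}\label{e:param}
-\tfrac23<\eta\le\alpha<-\tfrac12-\kappa\;,\qquad0<\kappa\le\tfrac1{20}\;.
\end{equation}
We also multiply all solutions by $\sqrt\lambda$. The cubic terms then have coefficient one, and $\xi$ is replaced by $\sqrt\lambda\,\xi$.

\section{Heat kernels and scales}\label{s:scales}

\subsection{Decomposition of the heat kernel}

Let $\CL=\partial_t-\Delta+1$, let $p_t\geq0$ be the kernel of $P_t=e^{t(\Delta-1)}$ on $\Lambda$, and let $G(t,x)=\mathbf 1_{t>0}\,p_t(x)$. For all $t>0$, $i\in\{0,1\}$ and $j\ge0$ one has
\begin{equation}\label{e:heat}
\|p_t\|_{L^1}\le1\;,\qquad\|p_t\|_{L^\infty}\lesssim e^{-t/2}t^{-3/2}\;,\qquad\bigl\||x|^i\nabla^jp_t\bigr\|_{L^1}\lesssim t^{(i-j)/2}\;.
\end{equation}
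These bounds are standard. On the grid, $e^tp_t$ is the periodisation of a product of three one-dimensional random walk kernels $k_t$. Each of them is even, decreases in $|x|$, has variance $2t$ and satisfies $k_t(0)\lesssim t^{-1/2}$. Summation by parts gives $\|\nabla k_t\|_{L^1}=2k_t(0)$ and $\|x\nabla k_t\|_{L^1}=1$. This settles $j\le1$, and the semigroup property gives the rest.

On the grid we also have
\begin{equation}\label{e:fourier}
p_t(x)=\sum_{k}e^{-t\omega(k)}\cos(2\pi k\cdot x)\;,\qquad\omega(k)=1+\frac4{\eps^2}\sum_{i=1}^3\sin^2(\pi\eps k_i)\asymp1+|k|^2\;,
\end{equation}
where $k\in\mathbf Z^3\cap(-\frac1{2\eps},\frac1{2\eps}]^3$. This formula extends $p_t$ to $\T^3$. By dominated convergence, the extension converges to the continuum kernel in $C^\infty((0,\infty)\times\T^3)$.

Fix a smooth nonincreasing function $\chi$, equal to $1$ near $(-\infty,\frac12]$ and to $0$ near $[1,\infty)$. For $n\ge0$ set
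\[
\mu_n=2^{-n}\;,\qquad G_n=\chi(4^nt)\,G\;,\qquad K_n=G_n-G_{n+1}\;,\qquad S_n=-4^n\chi'(4^nt)\,G\;.
\]
Then $\CL G_n=\delta_0-S_n$, so that $\CL K_n=S_{n+1}-S_n$, and $(S_n)$ is an approximate identity. The kernels $K_n$, $S_n$ and $S_{n+1}$ are nonnegative and supported in $\{\mu_n^2/8<t<\mu_n^2\}$. By \eqref{e:heat}, for every $\bk$,
\begin{equation}\label{e:kernel}
\bigl\|(1+|x|/\mu_n)D^\bk K_n\bigr\|_{L^1}+\mu_n^2\|D^\bk S_n\|_{L^1}\lesssim\mu_n^{2-|\bk|}\;.
\end{equation}

\subsection{Norms at a given scale}

For a time interval $J$, a smooth function $h$ and a test function $\psi$, define
\[
|h|_{n,J}=\max_{|\bk|\le12}\mu_n^{|\bk|}\|D^\bk h\|_{L^\infty(J\times\Lambda)}\;,\qquad\|\psi\|^*_n=\max_{|\bk|\le12}\mu_n^{|\bk|}\|D^\bk\psi\|_{L^1}\;.
\]
Let $[h]_{n,J}$ be defined like $|h|_{n,J}$, but with $\bk=0$ omitted. We write $|h|_{n,t}$ if $J=\{t\}$. For a distribution $g$, let $\|g\|_{n,J}$ be the supremum of $|\langle g,\psi\rangle|$ over all $\psi$ with $\|\psi\|_n^*\le1$ and with compact support in the interior of $J\times\Lambda$. For $k\le n$ it is immediate that
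\begin{equation}\label{e:mono}
\|g\|_{k,J}\le\|g\|_{n,J}\le\|g\|_{L^\infty(J\times\Lambda)}\;,\qquad[h]_{n,J}\le(\mu_n/\mu_k)\,|h|_{k,J}\;.
\end{equation}

\begin{lemma}\label{l:rules}
With $J'=J+[-\mu_n^2,0]$, one has
\begin{gather}
|h\bar h|_{n,J}\lesssim|h|_{n,J}|\bar h|_{n,J}\;,\qquad\|hg\|_{n,J}\lesssim|h|_{n,J}\|g\|_{n,J}\;,\label{e:prod}\\
\mu_n^{-2}|K_ng|_{n,J}+|S_ng|_{n,J}+|S_{n+1}g|_{n,J}\lesssim\|g\|_{n,J'}\;,\label{e:conv}\\
|K_n(hg)-hK_ng|_{n,J}\lesssim\mu_n^2\,[h]_{n,J'}\|g\|_{n,J'}\;.\label{e:comm}
\end{gather}
\end{lemma}

\begin{proof}
The Leibniz rule holds on the grid up to translations of the factors, which do not affect our norms. It gives \eqref{e:prod}, and \eqref{e:kernel} gives \eqref{e:conv}. For \eqref{e:comm}, write
\[
D^\bk\bigl(K_n(hg)-hK_ng\bigr)(z)=\bigl\langle g,(h-h(z))\,(D^\bk K_n)(z-\cdot)\bigr\rangle-\bigl(D^\bk(hK_ng)-hD^\bk K_ng\bigr)(z)\;.
\]
When the last bracket is expanded, every term carries a derivative of $h$, so \eqref{e:conv} bounds it as required. When the test function in the first term is differentiated, either a derivative falls on $h$ or the factor $h-h(z)$ remains. That factor is $\lesssim[h]_{n,J'}(1+|x|/\mu_n)$ at spatial distance $|x|$ from $z$. By \eqref{e:kernel}, the test function therefore has norm $\|\cdot\|_n^*\lesssim\mu_n^{2-|\bk|}[h]_{n,J'}$.
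\end{proof}

\subsection{Norms at a fixed time}

For a distribution $g$ on $\Lambda$, set $\|g\|_{(\beta)}=\sup_{0<r\le1}r^{-\beta/2}\|P_rg\|_{L^\infty}$. The next lemma compares this norm with the one in Theorem~\ref{t:main}.

\begin{lemma}\label{l:fixed}
For $\beta\in(-1,0)$ and $\nu\in(0,1]$ one has
\[
|\langle g,\psi\rangle|\lesssim\nu^\beta\bigl(\|\psi\|_{L^1}+\nu\|\nabla\psi\|_{L^1}\bigr)\|g\|_{(\beta)}\;,\qquad\|g\|_{(\beta)}\lesssim\|g\|_{\CC^\beta}\;.
\]
\end{lemma}

\begin{proof}
For the first bound, write $g=P_{\nu^2}g+\int_0^{\nu^2}(1-\Delta)P_rg\,dr$, move one derivative to $\psi$, and use $\|\nabla P_rg\|_{L^\infty}\lesssim r^{(\beta-1)/2}\|g\|_{(\beta)}$.

For the second we use a double convolution, as in \cite{CZ20}. Take a smooth $\varphi\ge0$ supported in the open unit ball with $\varphi(0)>0$. For $i\le N$, let $\varphi_i$ be $\varphi_0^{\mu_i}$ normalised to have integral one over $\Lambda$. On the grid $\varphi_N$ is the Dirac mass, and in the continuum we set $N=\infty$. Then
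\[
g=\varphi_n*\varphi_n*g+\sum_{n\le i<N}(\varphi_{i+1}-\varphi_i)*(\varphi_{i+1}+\varphi_i)*g\;.
\]
We have $\|\varphi_i*g\|_{L^\infty}\lesssim\mu_i^\beta\|g\|_{\CC^\beta}$ and, by \eqref{e:heat}, $\|P_r(\varphi_{i+1}-\varphi_i)\|_{L^1}\lesssim\mu_i/\sqrt r$. Apply $P_r$, choose $n\le N$ with $\mu_n\asymp\sqrt r\vee2^{-N}$, and sum using $\beta>-1$.
\end{proof}

\section{Solutions to the renormalised equation}\label{s:solutions}

This section is deterministic and applies to both choices of $\Lambda$.

\subsection{Noises and solutions}

In the following definition, $X_j$ plays the role of the $j$th Wick power of $X$. The number $\beta_n$ is the contribution of the scale $\mu_n$ to the logarithmic counterterm.

\begin{definition}\label{d:noise}
A \emph{noise} on a compact interval $I$ consists of distributions $X_1,X_2,X_3$ on $(I+[-1,0])\times\Lambda$ and of real numbers $m,\beta_0,\beta_1,\dots$. We set
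\begin{gather*}
Y_n=K_nX_3\;,\qquad Z_n=K_nX_2\;,\\
U_n=3X_2Y_n-18\beta_nX_1\;,\qquad V_n=6X_1Y_n+9X_2Z_n-18\beta_n\;.
\end{gather*}
The noise has \emph{size} $L$ if $|m|+|\beta_n|\le L$ and, for $j=1,2,3$ and all $k\le n$,
\begin{equation}\label{e:noise}
\|X_j\|_{n,I+[-1,0]}\le L\mu_n^{-j/2-\kappa}\;,\qquad\mu_k^{1/2}\|U_n\|_{k,I}+\|V_n\|_{k,I}\le L\mu_n^{-\kappa}(\mu_n/\mu_k)^{1/2}\;.
\end{equation}
\end{definition}

Fix a noise of size $L$ on $I\supset[0,1]$. In the rest of this section, constants may depend on $L$. With $m_n=m-18\sum_{i<n}\beta_i$, define
\[
A_n=m_nX_1+\sum_{i\ge n}U_i\;,\qquad B_n=m_n+\sum_{i\ge n}V_i\;.
\]
By \eqref{e:noise} the series converge, and
\begin{gather}
\|A_n\|_{n,I}\lesssim\mu_n^{-1/2-2\kappa}\;,\qquad\|B_n\|_{n,I}\lesssim\mu_n^{-\kappa}\;,\label{e:AB}\\
A_n-A_{n+1}=3X_2Y_n\;,\qquad B_n-B_{n+1}=6X_1Y_n+9X_2Z_n\;.\label{e:flow}
\end{gather}
Let $T\le1$ and let $u$ be a continuous function on $(0,T]\times\Lambda$. At times $t\in[\mu_n^2,T]$ we define
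\begin{gather*}
u_n=S_nu\;,\qquad d_n=u_{n+1}-u_n=K_n\CL u\;,\qquad r_n=d_n+Y_n+3u_nZ_n\;,\\
F_n=-\bigl(X_3+3X_2u_n+3X_1u_n^2+u_n^3\bigr)+A_n+B_nu_n\;.
\end{gather*}
The functions $u_n$, $d_n$ and $r_n$ are smooth. We measure $u$ by
\begin{equation}\label{e:norm}
\tn u_T=\sup_{0<t\le T}t^{-\eta/2}\Bigl(\|u(t)\|_{L^\infty}+\sup_{n\geq0}\bigl(\sqrt t/\mu_n-2\bigr)_+^{5/4}\,|r_n|_{n,t}\Bigr)\;.
\end{equation}

\begin{definition}\label{d:solution}
The function $u$ is a \emph{solution} on $(0,T]$ with initial datum $u_0$ if $\tn u_T<\infty$, if $\|u(t)-P_tu_0\|_{L^\infty}\to0$ as $t\to0$, and if $\CL u=\lim_{n\to\infty}F_n$ as distributions on $(0,T)\times\Lambda$.
\end{definition}

By \eqref{e:flow}, the terms of $F_{n+1}-F_n$ that contain $X_2$ add up to $-3X_2(d_n+Y_n+3u_nZ_n)$, and those that contain $X_1$ add up to $-6X_1u_n(d_n+Y_n)-3X_1d_n^2$. This gives the identity on which the proof rests:
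\begin{equation}\label{e:key}
F_{n+1}-F_n=-3X_2r_n-6X_1u_n(r_n-3u_nZ_n)-3X_1d_n^2-(u_{n+1}^3-u_n^3)+B_{n+1}d_n\;.
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{p:main}
There is a constant $c_0=c_0(L)$ with the following property. Let $u$ be a solution on $(0,T]$ with $\tn u_T\le M$, where $M\ge1$. Then
\begin{equation}\label{e:apriori}
\tn u_T\le\|u_0\|_{(\eta)}+c_0T^{1+\eta}M^3\;,
\end{equation}
and, for $0<s<t\le T$,
\begin{equation}\label{e:time}
\|u(t)-P_tu_0\|_{L^\infty}\lesssim M^3t^{1+3\eta/2}\;,\qquad\|u(t)-u(s)\|_{L^\infty}\lesssim Ms^{\eta/2}\Bigl(\frac{t-s}s\Bigr)^{1/5}\;.
\end{equation}
If $c_0T^{1+\eta}M^2<1$, then $u$ is the only solution with datum $u_0$ and $\tn u_T\le M$.
\end{proposition}

\begin{proof}
\emph{Step 1: sizes of the factors.} Fix $k\ge0$ and set $\ell=\mu_k$ and $J_k=[2\ell^2,16\ell^2]\cap(0,T]$. For $n\ge k$, write $\sigma=\mu_n/\ell\le1$. In Steps 1 and 2, all norms at a given scale are taken on $J_k$. By \eqref{e:param}, \eqref{e:conv}, \eqref{e:noise} and \eqref{e:AB},
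\begin{gather*}
\|X_j\|_n\lesssim\ell^{j\eta}\sigma^{-j/2-\kappa}\;,\qquad\|A_n\|_n\lesssim\ell^{3\eta}\sigma^{-1/2-2\kappa}\;,\qquad\|B_n\|_n+\|B_{n+1}\|_n\lesssim\ell^{2\eta}\sigma^{-\kappa}\;,\\
|Y_n|_n\lesssim\ell^\eta\sigma^{1/2-\kappa}\;,\qquad|Z_n|_n\lesssim\sigma^{1-\kappa}\;.
\end{gather*}
We claim that
\begin{equation}\label{e:sizes}
\begin{gathered}
|u_n|_n+|u_{n+1}|_n\lesssim M\ell^\eta\;,\qquad|r_n|_n\lesssim M\ell^\eta\sigma^{5/4}\;,\\
|d_n|_n+[u_n]_n+\|u-u_n\|_{L^\infty(J_k\times\Lambda)}\lesssim M\ell^\eta\sigma^{1/2-\kappa}\;.
\end{gathered}
\end{equation}
The first bound follows from \eqref{e:conv}, since only times $t\geq\ell^2$ are involved. The second follows from the first if $n=k$. If $n>k$, it follows from \eqref{e:norm}, because then $\sqrt t/\mu_n\ge2\sqrt2$ on $J_k$. The bound on $d_n=r_n-Y_n-3u_nZ_n$ is now clear. It implies the last two bounds, by \eqref{e:mono} and the identities $u_n=u_k+\sum_{k\le i<n}d_i$ and $u-u_n=\sum_{i\ge n}d_i$.

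This already gives the second bound in \eqref{e:time}. It is trivial if $t>2s$. Otherwise $s$ and $t$ lie in a common $J_k$, and we compare $u$ with $u_n$ for $\mu_n^2\asymp t-s$.

\smallskip
\emph{Step 2: the nonlinearity.} By \eqref{e:prod} and Step 1, the five terms in \eqref{e:key} are bounded in $\|\cdot\|_n$ by a multiple of $M^3\ell^{3\eta}$ times, respectively,
\[
\sigma^{1/4-\kappa}\;,\qquad\sigma^{1/2-2\kappa}\;,\qquad\sigma^{1/2-3\kappa}\;,\qquad\sigma^{1/2-\kappa}\;,\qquad\sigma^{1/2-2\kappa}\;.
\]
All the exponents are at least $\frac15$. Write $f=\CL u$, so that $f-F_n=\sum_{i\ge n}(F_{i+1}-F_i)$. Since $\|\cdot\|_n\le\|\cdot\|_i$ for $i\ge n$, we obtain
\begin{equation}\label{e:rem}
\|f-F_n\|_n\lesssim M^3\ell^{3\eta}\sigma^{1/5}\;.
\end{equation}
Bounding the terms of $F_n$ by Step 1 then yields
\begin{equation}\label{e:f}
\|f+X_3+3X_2u_n\|_n\lesssim M^3\ell^{3\eta}\sigma^{-1/2-2\kappa}\;,\qquad\|f\|_n\lesssim M^3\ell^{3\eta}\sigma^{-3/2-\kappa}\;.
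\end{equation}

\smallskip
\emph{Step 3: the bound on $r_n$.} Given $t\in(0,T]$, choose $k$ such that $4\ell^2<t\le16\ell^2$; note that $k\ge2$. Only $n\ge k$ contribute to \eqref{e:norm} at time $t$, and for these $[t-\mu_n^2,t]\subset J_k$. Since $d_n=K_nf$,
\[
r_n=K_n\bigl(f+X_3+3X_2u_n\bigr)-3\bigl(K_n(u_nX_2)-u_nK_nX_2\bigr)\;.
\]
We use \eqref{e:conv} and \eqref{e:f} for the first term, and \eqref{e:comm} and \eqref{e:sizes} for the second. The result is
\begin{equation}\label{e:r}
|r_n|_{n,t}\lesssim M^3\ell^{2+3\eta}\sigma^{3/2-2\kappa}\le M^3\ell^{2+3\eta}\sigma^{5/4}\;.
\end{equation}

\smallskip
\emph{Step 4: the bound on $u$.} Keep $t$ and $k$ as in Step 3. By \eqref{e:conv} and \eqref{e:f},
\[
\|u(t)-u_k(t)\|_{L^\infty}\le\sum_{n\ge k}|K_nf|_{n,t}\lesssim M^3\ell^{2+3\eta}\;.
\]
Set $v(s)=u(s)-P_su_0$, so that $\CL v=f$ and $u_k(t)-P_tu_0=(S_kv)(t)$. Fix $x$ and put
\[
H(s,y)=(G-G_k)(t-s,x-y)\;,\qquad\theta_i(s)=\chi\bigl(s/(16\mu_i^2)\bigr)\;.
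\]
The function $H$ is smooth, vanishes for $s\ge t-\ell^2/2$, and satisfies $\CL^*H=S_k(t-\cdot,x-\cdot)$. We test $\CL v=f$ against $(1-\theta_j)H$ and let $j\to\infty$. The term $\langle v,\theta_j'H\rangle$ tends to zero, because $\|v(s)\|_{L^\infty}\to0$ as $s\to0$. As $\theta_{k-1}=1$ on $(0,t]$, we get
\[
(S_kv)(t,x)=\sum_{i\ge k-1}\bigl\langle f,(\theta_i-\theta_{i+1})H\bigr\rangle\;.
\]
The $i$th test function is supported in the interior of $J_i\times\Lambda$, and it has norm $\|\cdot\|_i^*\lesssim\mu_i^2$ by \eqref{e:heat}. Moreover $\|f\|_{i,J_i}\lesssim M^3\mu_i^{3\eta}$ by \eqref{e:f}. Since $2+3\eta>0$, the series is $\lesssim M^3\ell^{2+3\eta}$. This proves the first bound in \eqref{e:time}, which together with \eqref{e:r} gives \eqref{e:apriori}.

\smallskip
\emph{Step 5: uniqueness.} Let $\bar u$ be a second such solution. Let $D\le2M$ be the quantity \eqref{e:norm} with $u-\bar u$ and $r_n-\bar r_n$ in place of $u$ and $r_n$. Since $Y_n$ cancels in
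\[
d_n-\bar d_n=(r_n-\bar r_n)-3(u_n-\bar u_n)Z_n\;,
\]
the bounds \eqref{e:sizes} hold for the differences, with $D$ in place of $M$. Now subtract the two versions of \eqref{e:key}, and the two versions of $F_n$. The terms $X_3$ and $A_n$ cancel. Each remaining term becomes a sum of products of the same form, in which one factor is such a difference. Steps 2--4 therefore apply to the differences, with $M^2D$ in place of $M^3$ and with zero initial datum. They give $D\le c_0T^{1+\eta}M^2D$, so $D=0$.
\end{proof}

\subsection{Classical solutions and their limits}

Suppose that the $X_j$ are continuous functions and that $b=\sum_n\beta_n$ converges. Consider the equation
\begin{equation}\label{e:classical}
\CL u=-\bigl(X_3+3X_2u+3X_1u^2+u^3\bigr)+(m-18b)(X_1+u)\;,\qquad u(0)=u_0\;,
\end{equation}
with $\|u_0\|_{(\eta)}<\infty$. Since $3\eta/2>-1$, Picard iteration gives a unique mild solution for which $t^{-\eta/2}\|u(t)\|_{L^\infty}$ is bounded near $0$. It is global by the maximum principle.

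\begin{lemma}\label{l:classical}
Let $\|u_0\|_{(\eta)}\le\rho$, set $M=\rho+2$, and choose $\tau\in(0,1]$ with $c_0\tau^{1+\eta}M^3<1$. Then the solution of \eqref{e:classical} is a solution in the sense of Definition~\ref{d:solution}, and $\tn u_\tau\le M$.
\end{lemma}

\begin{proof}
Summing the series that define $A_n$ and $B_n$ gives
\[
A_n=3X_2G_nX_3+(m-18b)X_1\;,\qquad B_n=6X_1G_nX_3+9X_2G_nX_2+m-18b\;.
\]
Since $\|G_n\|_{L^1}\to0$ and $u_n\to u$, the $F_n$ converge locally uniformly to the right-hand side $f$ of \eqref{e:classical}. With constants that may depend on the noise and on $u$, we have $f=O(t^{3\eta/2})$. Hence $\|u(t)-P_tu_0\|_{L^\infty}\to0$, and $|r_n|_{n,t}=O(\mu_n^2t^{3\eta/2})$ for $t\ge4\mu_n^2$. The function of $t$ in \eqref{e:norm} is therefore bounded and continuous on $(0,1]$, so $T\mapsto\tn u_T$ is finite and continuous.

By \eqref{e:apriori}, the limit of $\tn u_T$ as $T\to0$ is at most $\rho$. Again by \eqref{e:apriori}, if $T\le\tau$ and $\tn u_T\le\rho+2$, then $\tn u_T\le\rho+1$. The claim follows by continuity.
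\end{proof}

\begin{lemma}\label{l:limit}
Consider a sequence of noises of size $L$, either all on $\T^3$ or on grids $\T^3_\eps$ with $\eps\to0$. Assume that $X_j^\eps\to X_j$ in $\CD'$, $\beta_n^\eps\to\beta_n$ and $m^\eps\to m$. Then the limit is a noise of size $L$ on $\T^3$.

Let $u^\eps$ be corresponding solutions with $\tn{u^\eps}_T\le M$ and $u_0^\eps\to u_0$ in $\CD'$. Then a subsequence converges, locally uniformly in $t\in(0,T]$ and uniformly over the points of $\Lambda$, to a solution $u$ for the limiting noise, with datum $u_0$ and $\tn u_T\le M$.
\end{lemma}

\begin{proof}
We extend the grid kernels to $\T^3$ by \eqref{e:fourier}. We use two standard facts about a sequence that converges in $\CD'$. Its convolutions with kernels converging in $C^\infty$ converge in $C^\infty$, and its products with functions converging in $C^\infty$ converge in $\CD'$. Thus $Y_n^\eps,Z_n^\eps$ converge in $C^\infty$, and $U_n^\eps,V_n^\eps$ converge in $\CD'$. Difference quotients of smooth functions converge to derivatives, so \eqref{e:noise} passes to the limit. The tails of the series defining $A_n^\eps$ and $B_n^\eps$ are uniformly small by \eqref{e:noise}, so these converge too.

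The $u^\eps$ are locally bounded, so a subsequence converges in $\CD'$ to some $u$. Then $u_n^\eps\to u_n$ and $r_n^\eps\to r_n$ in $C^\infty$, while $F_n^\eps\to F_n$ and $\CL u^\eps\to\CL u$ in $\CD'$. The last bound in \eqref{e:sizes} shows that $u$ is continuous and that $u^\eps$ converges in the stated sense. Finally, the bounds $\tn{u^\eps}_T\le M$, \eqref{e:time} and \eqref{e:rem} pass to the limit, and they give the three properties of Definition~\ref{d:solution}.
\end{proof}

\section{Gaussian noises}\label{s:gauss}

We treat the two approximations together. Let $X^\eps$ be the stationary field $\sqrt\lambda\,G\xi^\eps$ on the grid, or $\sqrt\lambda\,G(\varrho_\eps*\xi)$ in the continuum. Let $Q^\eps$ be its covariance function, and set
\begin{equation}\label{e:wick}
X_j^\eps=\wick{(X^\eps)^j}\;,\qquad c^\eps=Q^\eps(0)\;,\qquad\beta_n^\eps=\int K_n(Q^\eps)^2\;,\qquad b^\eps=\sum_{n\ge0}\beta^\eps_n=\int G_0(Q^\eps)^2\;.
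\end{equation}
On the grid, the covariance is
\begin{equation}\label{e:cov}
\frac\lambda2\int_{|t|}^\infty p_s(x)\,ds\;.
\end{equation}
With the continuum kernel, the same formula gives the covariance $Q$ of $X=\sqrt\lambda\,G\xi$. In the mollified case, $Q^\eps$ is the convolution of $Q$ with $\varrho_\eps$ and its reflection.

By \eqref{e:heat}, for $3<q\le\infty$ the function \eqref{e:cov} has $L^q(\Lambda)$ norm $\lesssim e^{-|t|/2}|t|^{-1/2+3/(2q)}$. Hence, in both cases,
\begin{equation}\label{e:Q}
|Q^\eps(t,x)|\lesssim|t|^{-1/2}\;,\qquad\|Q^\eps\|_{L^q(\R\times\Lambda)}\lesssim1\quad(1\le q<5)\;.
\end{equation}
Moreover $Q^\eps\to Q$ locally uniformly on $\{t\ne0\}$. It follows that $|\beta_n^\eps|\lesssim1$, and that $\beta_n^\eps\to\beta_n=\int K_nQ^2$.

\subsection{Uniform bounds}

\begin{proposition}\label{p:bounds}
Let $I$ be a compact interval and $(m^\eps)$ a bounded sequence. There are random variables $L_\eps$ with $\sup_\eps\E L_\eps<\infty$ such that $(X_j^\eps,m^\eps,\beta_n^\eps)$ is a noise of size $L_\eps$ on $I$ and, for $s,t\in I$,
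\begin{equation}\label{e:X}
\|X^\eps(t)\|_{(-1/2-\kappa)}\le L_\eps\;,\qquad\|X^\eps(t)-X^\eps(s)\|_{(-1/2-\kappa)}\le L_\eps|t-s|^{\kappa/3}\;.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\eps$. We write $\mu^{\gamma-}$ in a bound that holds with $\mu^{\gamma'}$ for every $\gamma'<\gamma$. Fix $k\le n$ and set $\nu=\mu_k$ and $\mu=\mu_n$.

\smallskip
\emph{Step 1: reduction to one test function.} The kernel of $(1+\nu^2\CL)^{-3}$ is
\[
W=\tfrac12\nu^{-6}t^2e^{-t/\nu^2}G\;.
\]
By \eqref{e:heat}, it satisfies
\begin{equation}\label{e:W}
\|W\|_{L^1}\le1\;,\qquad\|W\|_{L^\infty}\lesssim\nu^{-5}\;,\qquad\|W(\cdot+h)-W\|_{L^1}\lesssim|h|/\nu\quad(|h|\le\nu)\;,
\end{equation}
and the last bound is trivially true for $|h|>\nu$. Let $g$ be a continuous stationary field in the Wiener chaoses of order at most five, and let $\phi$ be a test function supported in $I$ with $\|\phi\|_k^*\le1$. Then $\langle g,\phi\rangle=\langle Wg,\Psi\rangle$, where
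\[
\Psi=(1+\nu^2\CL^*)^3\phi=W^*(1+\nu^2\CL^*)^6\phi
\]
is supported in $I$. Young's inequality gives $\|\Psi\|_{L^{p'}}\lesssim\nu^{-5/p}$ for $p\ge2$, and so $\|g\|_{k,I}\lesssim\nu^{-5/p}\|Wg\|_{L^p(I\times\Lambda)}$. By stationarity and the equivalence of moments in a fixed chaos \cite[Thm.~5.10]{Jan97},
\begin{equation}\label{e:kolm}
\E\|g\|_{k,I}\lesssim\nu^{0-}\,\|\langle g,\psi\rangle\|_{L^2(\Omega)}\;,\qquad\text{where }\psi(z)=W(-z)\;.
\end{equation}

\smallskip
\emph{Step 2: Wick products.} Suppose that $\|\phi\|_{L^1}\lesssim1$ and $\|\phi\|_{L^\infty}\lesssim\nu^{-5}$. H\"older's inequality and \eqref{e:Q} give, uniformly in the shifts $h_i$,
\begin{equation}\label{e:holder}
\int|\phi(w)|\prod_{i=1}^j|Q(w+h_i)|\,dw\lesssim\nu^{-j-}\;,\qquad1\le j\le4\;.
\end{equation}
The covariance of two Wick products of $j$ factors is a sum of products of $j$ translates of $Q$. Hence, uniformly in $h$,
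\begin{equation}\label{e:low}
\Bigl\|\int\psi(z)\,\wick{X(z)^iX(z-h)^{j-i}}\,dz\Bigr\|_{L^2(\Omega)}\lesssim\nu^{-j/2-}\;,\qquad0\le i\le j\;,\quad1\le j\le4\;.
\end{equation}
The case $i=j$ and \eqref{e:kolm} yield $\E\|X_j\|_{k,I+[-1,0]}\lesssim\mu_k^{-j/2-}$.

\smallskip
\emph{Step 3: the terms $U_n$ and $V_n$.} For $(i,j)\in\{(2,3),(1,3),(2,2)\}$, Wick's formula reads
\[
(X_iK_nX_j)(z)=\sum_{l}l!\binom il\binom jl\int K_n(h)Q(h)^l\,\wick{X(z)^{i-l}X(z-h)^{j-l}}\,dh\;.
\]
We claim that each term, tested against $\psi$ and combined with its counterterm if it has one, has $L^2(\Omega)$ norm
\begin{equation}\label{e:goal}
\lesssim(\mu/\nu)^{1/2}\,\nu^{2-(i+j)/2}\,\mu^{0-}\;.
\end{equation}
There are three cases.

(a) Let $l\le1$ and $i+j-2l\le4$. We have $\int K_n|Q|^l\lesssim\mu^{2-l}$ by \eqref{e:Q}. With \eqref{e:low}, this gives the bound $(\mu/\nu)^{2-l}\nu^{2-(i+j)/2-}$.

(b) Let $l=0$ and $(i,j)=(2,3)$. Symmetrising the kernel of a multiple Wiener integral does not increase its norm, so the variance is at most
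\[
5!\int\psi(z)\psi(w)K_n(h)K_n(h')\,Q(z-w)^2\,|Q(z-w-h+h')|^3\,dh'\,dh\,dw\,dz\;.
\]
We apply \eqref{e:holder} first to $\mu^{-2}K_n(h')$ at scale $\mu$, and then to $\psi(w)$. This gives $\mu^{4-3-}\nu^{-2-}$.

(c) Let $l=2$. For $(i,j)=(2,2)$ the term is $2\beta_n$, which cancels in $V_n$. For $(i,j)=(2,3)$, its contribution to $U_n$ together with the counterterm is
\[
18\int K_n(h)Q(h)^2\bigl(X(z-h)-X(z)\bigr)\,dh\;.
\]
By \eqref{e:W} and \eqref{e:holder}, the variance of $\langle X,\psi(\cdot+h)-\psi\rangle$ is $\lesssim(|h|/\nu)\,\nu^{-1-}$. Since $\int K_nQ^2|h|^{1/2}\lesssim\mu^{1/2}$ by \eqref{e:kernel} and \eqref{e:Q}, we get the bound $\mu^{1/2}\nu^{-1-}$.

This proves \eqref{e:goal}. By \eqref{e:kolm}, the bounds \eqref{e:noise} thus hold in expectation with $\kappa/2$ in place of $\kappa$. As $\sum_n(n+1)\mu_n^{\kappa/2}<\infty$, summing over $k\le n$ shows that the size of the noise has bounded expectation.

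\smallskip
\emph{Step 4: fixed times.} Let $\vartheta=3\kappa/4$. By \eqref{e:cov} and \eqref{e:heat}, on the grid we have $\E|P_rX(t,x)|^2\lesssim r^{-1/2}$ and
\[
\E\bigl|P_r(X(t)-X(s))(x)\bigr|^2=\lambda\int_{2r}^{2r+|t-s|}p_{r'}(0)\,dr'\lesssim|t-s|^\vartheta r^{-1/2-\vartheta}\;.
\]
The same bounds hold for the unregularised continuum field, and hence for its mollifications. We now use $\|P_{2r}g\|_{L^\infty}\lesssim r^{-3/(2p)}\|P_rg\|_{L^p}$ and sum over dyadic $r$. For large $p$, this shows that $\|X(t)\|_{(-1/2-\kappa)}$ and $|t-s|^{-\vartheta/2}\|X(t)-X(s)\|_{(-1/2-\kappa)}$ are bounded in $L^p(\Omega)$. Kolmogorov's criterion gives \eqref{e:X}.
\end{proof}

\subsection{Convergence of the Wick powers}

\begin{proposition}\label{p:wick}
For $j\le3$ and $\psi\in C_c^\infty(\R\times\T^3)$, the variables $\langle X_j^\eps,\psi\rangle$ converge in $L^2(\Omega)$. The limit is the same for both approximations.
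\end{proposition}

\begin{proof}
Let $\Xi$ be the $j$-fold Wiener integral of $\lambda^{j/2}\int\psi(z)G(z-\cdot)^{\otimes j}dz$, with the continuum kernel $G$. By \eqref{e:Q} the functions $(Q^\eps)^j$ are uniformly integrable, so
\[
\E\langle X_j^\eps,\psi\rangle^2=j!\iint\psi(z)\psi(w)Q^\eps(z-w)^j\longrightarrow j!\iint\psi(z)\psi(w)Q(z-w)^j=\E\,\Xi^2\;.
\]
It remains to prove weak convergence. For $h\in C_c^\infty$, the function $h_\eps(z)=\E[X^\eps(z)\xi(h)]$ converges uniformly to $\sqrt\lambda\,Gh$. This is clear in the mollified case. On the grid it holds because the grid operator $\CL$, applied to the difference of the two functions, tends to zero uniformly, and $\|G\|_{L^1}\le1$. Therefore
\[
\E\bigl[\langle X_j^\eps,\psi\rangle\,\wick{\xi(h)^j}\bigr]=j!\,\langle h_\eps^j,\psi\rangle\longrightarrow\E\bigl[\Xi\,\wick{\xi(h)^j}\bigr]\;.
\]
The variables $\wick{\xi(h)^j}$ span a dense subspace of the $j$th chaos, which completes the proof.
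\end{proof}

\section{Convergence of the lattice model}\label{s:proof}

From now on, objects built from the mollified noise carry a tilde.

\subsection{The renormalisation constants}

\begin{lemma}\label{l:constants}
On the grid, $c^\eps\asymp\lambda\eps^{-1}$ and $b^\eps\asymp\lambda^2|\log\eps|$ as $\eps\to0$. The sequence $\gamma_\eps=\tilde C^{(\eps)}-3\tilde c^\eps+18\tilde b^\eps$ has a finite limit of the form $\gamma=\lambda\gamma'+\lambda^2\gamma''$.
\end{lemma}

\begin{proof}
By \eqref{e:fourier}, $p_t(0)\asymp(t+\eps^2)^{-3/2}$ for $t\le3$. Thus $Q^\eps(t,0)\asymp\lambda(t+\eps^2)^{-1/2}$ for $t\in[0,2]$, which gives the claim on $c^\eps$. The Cauchy--Schwarz inequality and \eqref{e:cov} yield
\[
Q^\eps(2t,0)^2=\langle p_t,Q^\eps(t,\cdot)\rangle^2\le\langle p_t,Q^\eps(t,\cdot)^2\rangle\le Q^\eps(t,0)^2\;.
\]
Integrating against $\chi(t)\,dt$ gives the claim on $b^\eps$.

For the last claim, suppose first that the support of $\hat G$ is so small that $\hat G$ and $\hat Q_\eps$ can be viewed as functions on $\R\times\T^3$. The differences $G-\hat G$ and $G_0-\hat G$ are $O(|z|^{-1})$ near the origin and belong to $L^3$, while $G,\hat G\in L^{3/2}$. Let $\hat Q$ be the convolution of $\hat G$ with its reflection. Then $Q-\lambda\hat Q$ is a sum of two convolutions of an $L^3$ function with an $L^{3/2}$ function, so it is bounded and uniformly continuous. Hence $\tilde Q^\eps-\lambda\hat Q_\eps$ converges uniformly, and in particular at the origin. Both $\tilde Q^\eps$ and $\hat Q_\eps$ converge in $L^3$, so
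\[
\tilde b^\eps-\lambda^2\int\hat G\hat Q_\eps^2=\int(G_0-\hat G)(\tilde Q^\eps)^2+\int\hat G\,(\tilde Q^\eps-\lambda\hat Q_\eps)(\tilde Q^\eps+\lambda\hat Q_\eps)
\]
converges as well. The same argument on $\R^4$ shows that the constants $\tilde C^{(\eps)}$ for two choices of $\hat G$ differ by a convergent sequence. This removes the assumption on the support.
\end{proof}

We choose
\[
C^{(\eps)}_\lambda=3c^\eps-18b^\eps+\gamma\;,\qquad m^\eps=1-a+\gamma\;,\qquad\tilde m^\eps=1-a+\gamma_\eps\;.
\]
Since $c^\eps$ is proportional to $\lambda$ and $b^\eps$ to $\lambda^2$, the constant $C_\lambda^{(\eps)}$ has the form stated in Theorem~\ref{t:main}. Expanding the cube shows that $u^\eps=\Phi^\eps-X^\eps$ and $\tilde u^\eps=\tilde\Phi^\eps-\tilde X^\eps$ solve \eqref{e:classical}, each for its own noise \eqref{e:wick}.

\subsection{Proof of the convergence result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
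For $R\in\mathbf N$, let
\[
\tau_R=R\wedge\inf\{t<T_\star:\|\Phi(t)\|_{\CC^\eta}>R\}\;.
\]
By (D1), these are stopping times for the usual augmented filtration, with $\tau_R<T_\star$ and $\tau_R\uparrow T_\star$. Fix $R$, fix $\bar\eta<\eta$, and set $\delta=\frac\kappa3\wedge\frac{\eta-\bar\eta}4$. We first show that
\begin{equation}\label{e:claim}
e_\eps:=\|\Phi;\Phi^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,\tau_R}}\longrightarrow0\qquad\text{in probability.}
\end{equation}

\smallskip
\emph{Step 1: reduction to a deterministic statement.} Apply Proposition~\ref{p:bounds} with $I=[-1,R+2]$. Every sequence $\eps\to0$ has a subsequence along which, almost surely, (D2) holds and the convergence in Proposition~\ref{p:wick} holds for a countable dense set of test functions. It suffices to show that, along this subsequence,
\[
e_\eps\,\mathbf 1_{\{L_\eps\vee\tilde L_\eps\le L\}}\to0\qquad\text{almost surely, for every }L\;,
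\]
since $\mathbf P(L_\eps\vee\tilde L_\eps>L)\lesssim L^{-1}$.

We therefore fix a realisation with $\tau_R>0$, and a further subsequence along which $L_\eps\vee\tilde L_\eps\le L$. Constants may now depend on $L$ and $R$. By \eqref{e:noise}, the distributions $X_j^\eps$ and $\tilde X_j^\eps$ converge in $\CD'$ to a common limit $X_j$. The two noises thus have the same limit in the sense of Lemma~\ref{l:limit}. By the equicontinuity in \eqref{e:X}, both $X^\eps(t)$ and $\tilde X^\eps(t)$ converge to $X_1(t)$ in $\CD'$ for each $t$, and $X_1$ also satisfies \eqref{e:X}.

\smallskip
\emph{Step 2: convergence up to time $\tau_R$.} By Lemma~\ref{l:fixed} and the assumption on the initial data, there is $\rho=\rho(L,R)$ such that $\|\Phi(s)-X_1(s)\|_{(\eta)}<\rho$ for all $s<\tau_R$, and such that the following statement holds for $s=0$:
\begin{itemize}
\item[$(*)_s$] Both $u^\eps(s)$ and $\tilde u^\eps(s)$ converge in $\CD'$ to $\Phi(s)-X_1(s)$, and their norms $\|\cdot\|_{(\eta)}$ are at most $\rho$ for small $\eps$.
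\end{itemize}
Let $M$ and $\tau$ be given by Lemma~\ref{l:classical}. Assume $(*)_s$ for some $s<\tau_R$, and take $s$ as the origin of time. By Lemma~\ref{l:classical}, both $u^\eps$ and $\tilde u^\eps$ are solutions on $(s,s+\tau]$ of norm at most $M$. By Lemma~\ref{l:limit} and the uniqueness in Proposition~\ref{p:main}, both converge locally uniformly on this interval to one and the same function $u$. By (D2), we have $X_1+u=\Phi$ there, at all times before $T_\star$.

Let $s'=s+\tau/2$ and suppose that $s'<\tau_R$. The uniform convergence at time $s'$ and \eqref{e:fourier} show that the norms $\|\cdot\|_{(\eta)}$ of $u^\eps(s')$ and $\tilde u^\eps(s')$ converge to $\|u(s')\|_{(\eta)}<\rho$. Hence $(*)_{s'}$ holds.

After finitely many steps, $(0,\tau_R]$ is covered by $(0,\tau]$ and the intervals $[s+\tau/2,s+\tau]$. Thus $\Phi^\eps(t)\to\Phi(t)$ in $\CD'$ for every $t\in(0,\tau_R]$. Write $\alpha_1=-\frac12-\kappa>\alpha$. By the bound $M$ on the norms, \eqref{e:time} and \eqref{e:X}, for small $\eps$ and $0<s<t\le\tau_R$ we have
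\begin{equation}\label{e:uniform}
\|\Phi^\eps(t)\|_{(\alpha_1)}\lesssim t^{\eta/2}\;,\qquad\|\Phi^\eps(t)-\Phi^\eps(s)\|_{(\alpha_1)}\lesssim s^{\eta/2}\Bigl(\frac{t-s}s\Bigr)^\delta\;.
\end{equation}
The same bounds hold for $\Phi$.

\smallskip
\emph{Step 3: the topology.} By \eqref{e:uniform} and Lemma~\ref{l:fixed}, a test function $\varphi_x^\nu$ contributes to the two terms of $e_\eps$ at most a multiple of
\[
\nu^{\alpha_1-\alpha}\,t^{(\eta-\bar\eta)/2}\qquad\text{and}\qquad\nu^{\alpha_1-\alpha}\,s^{(\eta-\bar\eta)/2-\delta}\,(t-s)^{\delta/2}\;,
\]
respectively. All the exponents are positive. These contributions are therefore small, uniformly in $\eps$, unless $\nu$, the times, and $t-s$ are all bounded away from zero. In that remaining range, the test functions form a relatively compact subset of $C^1(\T^3)$. By \eqref{e:uniform} and Lemma~\ref{l:fixed}, the maps $(t,\psi)\mapsto\langle\Phi^\eps(t),\psi\rangle$ are equicontinuous there, with $\psi$ measured in $C^1$. They converge pointwise for smooth $\psi$, so they converge uniformly in that range. This proves \eqref{e:claim}.

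\smallskip
\emph{Step 4: the stopping times.} Let $e_\eps(R,i)$ denote the distance in \eqref{e:claim} for $\bar\eta=\eta-1/i$ and the corresponding $\delta$. Choose $R(\eps)\to\infty$ so slowly that $\max_{i\le R(\eps)}e_\eps(R(\eps),i)\to0$ in probability, and set $T_\eps=\tau_{R(\eps)}$. Then $T_\eps\to T_\star$ almost surely.

Lowering $\bar\eta$ decreases the distance. Lowering $\delta$ increases it by at most a factor three: for $\nu\ge|t-s|^{1/2}\vee\eps$ the increment quotient decreases, and for smaller $\nu$ it is at most twice the first term of the distance. The convergence therefore holds for every $\bar\eta<\eta$ and all small enough $\delta>0$.
\end{proof}

\end{document}
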